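\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\artanh}{artanh}

\title{The largest non-overlapping codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest non-overlapping code of length $n$ over $q$ letters has size
$$\frac{(q-1)q^{n-1}}{en}\left(1+\frac{\log_q n+O(1)}{n}\right),$$
uniformly in $q\ge2$. This closes the gap between the constructions of Gilbert and Levenshtein from the 1960s and Levenshtein's upper bound from 1970. We also prove Blackburn's conjecture on the optimal codes over large alphabets, and we find the exact alphabet size from which it holds.
\end{abstract}

\section{Introduction and background}

A code is non-overlapping if two occurrences of codewords in a text can never share a position. A receiver can then recognize a codeword without knowing where the transmission began. These codes were introduced by Levenshtein~\cite{Lev64} in 1964, after related work of Gilbert~\cite{Gil}. They have since reappeared as {\em cross-bifix-free codes} in frame synchronization~\cite{CKPW} and as {\em mutually uncorrelated codes} in DNA storage~\cite{LY}. The basic problem is to find $M(n,q)$, the largest size of such a code with words of length $n$ over $q$ letters.

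In 1970, Levenshtein~\cite{Lev70} proved that
\begin{equation}\label{eq:lev}
M(n,q)\le\frac{q^n}{n}\left(1-\frac1n\right)^{n-1}\sim\frac{q^n}{en}.
\end{equation}
In the construction of Gilbert and Levenshtein, each codeword starts with a run of zeros that appears nowhere else in it. For fixed $q$, this gives about $\frac{q-1}{q}\cdot\frac{q^n}{en}$ words along a sparse sequence of lengths, and a smaller, oscillating constant in between (see~\cite{CKPW,LY}). For binary codes the two bounds thus differ by a factor of at least $2$. To our knowledge, the constant $1/e$ in~\eqref{eq:lev} has not been improved for any $q$.

Our first main result determines the asymptotic behavior of $M(n,q)$, including the second-order term. It improves both bounds: the factor $(q-1)/q$ is unavoidable, and the oscillation can be removed.

Our second main result concerns exact values. Blackburn~\cite{Bla} observed that if the alphabet is partitioned into sets $I$ and $J$, then $IJ^{n-1}$ is non-overlapping, and that such a code attains~\eqref{eq:lev} when $n$ divides $q$. He conjectured that for each $n$, some code of this form is optimal for all sufficiently large $q$, and he proved this for $n\le3$. Stanovnik, Mo\v skon and Mraz~\cite{SMM} settled the case $n=4$ and computed $M(n,q)$ for many small parameters. We prove the conjecture for every $n$, with the best possible threshold on $q$.

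The approach resembles Elizalde's solution~\cite{Eli} of an extremal problem for consecutive patterns in permutations. He studies the smallest positive zero of the denominator given by the cluster method. The first nontrivial term of this denominator does not distinguish between patterns, and the problem is decided by estimating the terms that follow it. For a non-overlapping code the denominator has no such further terms, and the existence of a positive zero gives exactly~\eqref{eq:lev}. We enlarge the set of forbidden words so that further terms appear, and we show that they cannot all be small.

This section continues with the definitions, a known recursive description of non-overlapping codes, and the denominators that we will use. Section~\ref{sec:long} contains the asymptotic formula, and Section~\ref{sec:large} the proof of Blackburn's conjecture. Section~\ref{sec:final} gives one more application and some questions.

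\subsection{Non-overlapping codes}

Let $\Sigma$ be an alphabet of size $q\ge2$, and let $n\ge2$. Prefixes and suffixes are always nonempty, and they are {\em proper} if they differ from the whole word. A set $C\subseteq\Sigma^n$ is a {\em non-overlapping code} if no proper prefix of a word of $C$ is a suffix of a word of $C$, possibly the same one. For sets of words $X$ and $Y$, we write $XY$ for the set of concatenations, and $X^+=X\cup X^2\cup\cdots$. Throughout the paper,
$$\gamma=\frac{q-1}{q},\qquad \lambda_s=\max_{z>1}\frac{z-1}{z^s}=\frac1s\left(1-\frac1s\right)^{s-1}\quad(s\ge2).$$
The sequence $\lambda_s$ is decreasing, and $\frac1{es}<\lambda_s<\frac1{e(s-1)}$. All constants implied by $O(\cdot)$ or by the phrase ``for large $n$'' are independent of $q$.

Our two main results, Theorems~\ref{thm:asym} and~\ref{thm:exact}, say the following.
\begin{itemize}
\item As $n\to\infty$,
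$$M(n,q)=\frac{\gamma\, q^n}{en}\left(1+\frac{\log_q n+O(1)}{n}\right).$$
\item For $n\ge5$, the formula
$$M(n,q)=\max_{1\le a<q}a(q-a)^{n-1}$$
holds for all $q\ge(n-1)(\lfloor n/2\rfloor-1)$, and it fails when $q$ is one less than this bound.
\end{itemize}

\subsection{Splittings}

A {\em splitting} is a sequence of partitions $C_j=L_j\sqcup R_j$, for $j\ge1$, where
$$C_1=\Sigma,\qquad C_j=\bigcup_{i=1}^{j-1}L_iR_{j-i}\quad(j\ge2).$$
We require $L_1$ and $R_1$ to be nonempty, while the other parts may be empty. Let $L=\bigcup_jL_j$ and $R=\bigcup_jR_j$. Reversing all words and exchanging $L$ and $R$ gives another splitting.

Splittings are the bisections of the free monoid studied by Sch\"utzenberger~\cite{Sch}. Their connection with non-overlapping codes is due to Fimmel, Michel, Pirot, Sereni and Str\"ungmann~\cite{Fim}, and it was developed in~\cite{SMM}. We include a short proof.

\begin{lemma}[\cite{Fim,SMM}]\label{lem:split}
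\begin{enumerate}
\item[(i)] In any splitting, the proper prefixes of words of $L\cup R$ lie in $L^+$, their proper suffixes lie in $R^+$, and $L^+\cap R^+=\emptyset$.
\item[(ii)] For $n\ge2$, the code $C_n$ is non-overlapping, and the union defining it is disjoint.
\item[(iii)] Every non-overlapping code of length $n$ is contained in $C_n$ for some splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in L$ and $y\in R$. A proper prefix of $xy$ is a proper prefix of $x$, or $x$ itself, or $x$ followed by a proper prefix of $y$. By induction on the length it lies in $L^+$. Suffixes are symmetric. In particular, $L^+$ is closed under taking prefixes and $R^+$ under taking suffixes.

Suppose that $w$ is a shortest word in $L^+\cap R^+$. If $w$ were a product of two or more words of $R$, the first one would be a shorter word in $L^+\cap R^+$. Hence $w\in R$, and similarly $w\in L$, which is impossible. This proves~(i), and it follows that $C_n$ is non-overlapping. If $xy=x'y'$ with $x,x'\in L$, $y,y'\in R$ and $|x|<|x'|$, then a proper suffix of $x'$ is a proper prefix of $y$, contrary to~(i). This proves~(ii).

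For~(iii), let $C\ne\emptyset$ be non-overlapping, let $P$ be the set of proper prefixes of its words, and define a splitting by $L_j=C_j\cap P$. Write $w\in C$ as a product of letters. As long as a factor in $L$ is immediately followed by a factor in $R$, merge the two. The process ends with $w=y_1\cdots y_bx_1\cdots x_a$, where $y_i\in R$ and $x_i\in L$. Suppose that $a+b\ge2$. Then the first factor is in $P$, so $b=0$. But then $x_a\in P$ is a suffix of $w$, a contradiction. Thus $a+b=1$ and $w\in C_n$.
\end{proof}

Given a splitting, let $\ell_j=|L_j|/q^j$, $r_j=|R_j|/q^j$ and $c_j=\ell_j+r_j$. By Lemma~\ref{lem:split}, $M(n,q)/q^n$ is the maximum of $c_n$ over all splittings, and
\begin{equation}\label{eq:rec}
c_1=1,\qquad c_j=\sum_{i=1}^{j-1}\ell_ir_{j-i}\quad(j\ge2).
\end{equation}
Note that $1/q\le\ell_1,r_1\le\gamma$. In terms of $L(z)=\sum_j\ell_jz^j$ and $R(z)=\sum_jr_jz^j$, equation~\eqref{eq:rec} reads
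\begin{equation}\label{eq:WH}
(1-L(z))(1-R(z))=1-z.
\end{equation}
Define $u_j$ and $v_j$ by $\sum_ju_jz^j=1/(1-R(z))$ and $\sum_jv_jz^j=1/(1-L(z))$. Then $u_j\ge r_1^j\ge q^{-j}$ and $v_j\ge\ell_1^j\ge q^{-j}$. By~\eqref{eq:WH},
\begin{equation}\label{eq:uv}
u_j=1-\ell_1-\dots-\ell_j,\qquad v_j=1-r_1-\dots-r_j,\qquad \sum_{j=0}^du_{d-j}v_j=1.
\end{equation}
In particular, both sequences are non-increasing. The logarithmic derivative of~\eqref{eq:WH} gives an identity familiar from fluctuation theory~\cite{Spi}:
\begin{equation}\label{eq:spitzer}
\sum_{j=1}^Nj\,r_ju_{N-j}+\sum_{j=1}^Nj\,\ell_jv_{N-j}=1\qquad(N\ge1).
\end{equation}

\subsection{The cluster method}

Give each word $w$ the weight $(z/q)^{|w|}$. Let $D$ be a finite set of words whose occurrences in a text never share a position. The cluster method of Goulden and Jackson~\cite{GJ} says that the generating function of the words with no factor in $D$ is the reciprocal of
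$$1-z+\sum_{w\in D}(z/q)^{|w|}.$$

Fix a splitting and $s\ge2$, and let $D_s$ be the union of the sets $L_iR_j$ with $i,j<s\le i+j$. It consists of $C_s$ and some longer words. By Lemma~\ref{lem:split}(i), its words neither overlap nor contain one another. The corresponding denominator is
$$\omega_s(z)=1-z+\sum_{t\ge s}\phi_{s,t}z^t,\qquad\text{where}\quad \phi_{s,t}=\sum_{\substack{i+j=t\\ i,j<s}}\ell_ir_j.$$
Its first nontrivial coefficient is $\phi_{s,s}=c_s$. By~\eqref{eq:rec}, it factors as
\begin{equation}\label{eq:factor}
\omega_s(z)=\Big(1-\sum_{j<s}\ell_jz^j\Big)\Big(1-\sum_{j<s}r_jz^j\Big).
\end{equation}
Levenshtein's argument now bounds the sum of all the $\phi_{s,t}$, rather than just the first one.

\begin{lemma}\label{lem:zero}
For $s\ge2$,
$$c_s\le\sum_{t\ge s}\phi_{s,t}=u_{s-1}v_{s-1}\le\lambda_s.$$
In particular, $c_j\le u_{j-1}v_{j-1}\le1/j$ for all $j\ge1$.
\end{lemma}

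\begin{proof}
The equality is~\eqref{eq:factor} at $z=1$. The second factor in~\eqref{eq:factor} is positive at $1$ and tends to $-\infty$, so $\omega_s$ has a zero $z>1$. At this zero, $z^s\sum_t\phi_{s,t}\le z-1$.
\end{proof}

\section{Long codewords}\label{sec:long}

This section proves the asymptotic formula, Theorem~\ref{thm:asym}. For the upper bound we work with $\omega_s$, where $s$ is slightly smaller than $n$. We will see that a coefficient $\phi_{s,t}$ with $t<n$ contributes at most $\gamma\phi_{s,t}$ to $c_n$. First we show that the coefficients far from the first one are small.

\begin{lemma}\label{lem:tail}
For $t\ge s\ge2$,
$$\phi_{s,t}\le\frac4t\min\{u_{t-s},v_{t-s}\}.$$
\end{lemma}

\begin{proof}
Let $k=t-s$. Every term $\ell_ir_j$ of $\phi_{s,t}$ has $i,j>k$. If $i\ge t/2$, then $\ell_i\le2/t$ by Lemma~\ref{lem:zero}. Since $\sum_{j>k}r_j\le v_k$, these terms add up to at most $2v_k/t$.

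In the other terms $j>t/2$, and we use $\ell_i\le u_{i-1}v_{i-1}\le u_{t-1-j}v_k$. By~\eqref{eq:spitzer} with $N=t-1$, their sum is at most
$$v_k\sum_{t/2<j\le t-1}r_ju_{t-1-j}\le\frac{2v_k}{t}.$$
The bound with $u_k$ follows by symmetry.
\end{proof}

A word of $C_t$ can be extended to the right if it is placed in $L$, and to the left if it is placed in $R$. To account for the better of the two choices, define $W_0=1$ and
\begin{equation}\label{eq:W}
W_d=\max\Big\{\sum_{j=1}^dr_jW_{d-j},\ \sum_{j=1}^d\ell_jW_{d-j}\Big\}\qquad(d\ge1).
\end{equation}
The next lemma rests on the fact that the choices at lengths above $n/2$ enter linearly, which was also used in~\cite{SMM} to shorten the computer search.

\begin{lemma}\label{lem:control}
For $n/2<s\le n$,
$$c_n\le\sum_{t=s}^n\phi_{s,t}W_{n-t}.$$
\end{lemma}

\begin{proof}
Call the right hand side $S_s$, so that $S_n=c_n$. For $s<t\le n$ we have $t-s<s$, and so $\phi_{s+1,t}=\phi_{s,t}+\ell_sr_{t-s}+r_s\ell_{t-s}$. Writing $d=n-s\ge1$, we get
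$$S_{s+1}-S_s=\ell_s\sum_{j=1}^dr_jW_{d-j}+r_s\sum_{j=1}^d\ell_jW_{d-j}-(\ell_s+r_s)W_d\le0.\qedhere$$
\end{proof}

Call a splitting {\em normalized} if $\ell_1\le r_1$ and, in the case $q=2$, also $L_2=\emptyset$. When $q=2$ we have $\ell_1=r_1$ and $|C_2|=1$, so every splitting is normalized up to reversal.

\begin{lemma}\label{lem:W}
For a normalized splitting, $\gamma\ge W_1\ge W_2\ge\cdots$, and
$$W_d\le\max\{u_d,\ \gamma-\tfrac1{20}\}\qquad(d\ge1).$$
\end{lemma}

\begin{proof}
We have $W_1=r_1=u_1\le\gamma$. Let $W(z)=\sum_dW_dz^d$. By~\eqref{eq:W}, the series $H(z)=(1-R(z))W(z)$ has non-negative coefficients $H_d$, and by~\eqref{eq:WH},
$$(1-z)W(z)=(1-L(z))H(z).$$
If the maximum in~\eqref{eq:W} is attained by the first sum, then $H_d=0$, and so $W_d-W_{d-1}=-\sum_j\ell_jH_{d-j}\le0$. If it is attained by the second sum, exchange the roles of $L$ and $R$. Thus the sequence is non-increasing.

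Now suppose that $d\ge2$ and $W_j=u_j>\gamma-\frac1{20}$ for $1\le j<d$. The first sum in~\eqref{eq:W} equals $u_d$, and the second is at most
$$X=\ell_d+r_1(1-u_{d-1}).$$
We claim that $X\le\gamma-\frac1{20}$. If $d=2$, then $X=\ell_2+\ell_1r_1$, which equals $\frac14$ for $q=2$, and is at most $2\ell_1r_1\le\frac12$ for $q\ge3$. If $d\ge3$, then $\ell_d\le\lambda_3=\frac4{27}$, and
$$X\le\tfrac4{27}+\gamma\left(\tfrac{21}{20}-\gamma\right)\le\gamma-\tfrac1{20}$$
because $\gamma\ge\frac12$. It follows that $W_d=u_d$ until the first $d$ with $u_d\le\gamma-\frac1{20}$. For this $d$, and hence for all later ones, $W_d\le\gamma-\frac1{20}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $K=\lceil\log_qn\rceil+116$. For large $n$, every splitting satisfies
$$c_n\le\left(\gamma+\frac1{2n}\right)\lambda_{n-K}.$$
\end{proposition}

\begin{proof}
We may assume that the splitting is normalized. Let $\varepsilon=1/200$.

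Suppose first that $u_K\le\gamma-\varepsilon$. By Lemma~\ref{lem:W}, $W_d\le\gamma-\varepsilon$ for $d\ge K$. Take $s=n-K-\lceil\sqrt n\rceil$. For $n-K<t\le n$, Lemma~\ref{lem:zero} gives $\min\{u_{t-s},v_{t-s}\}\le n^{-1/4}$, so $\phi_{s,t}\le8n^{-5/4}$ by Lemma~\ref{lem:tail}. Lemmas~\ref{lem:control} and~\ref{lem:zero} now give
$$c_n\le(\gamma-\varepsilon)\lambda_s+8Kn^{-5/4}.$$
For large $n$ this is less than $\gamma/(en)$, which suffices.

Suppose now that $u_K>\gamma-\varepsilon$, and take $s=n-K$ and $d=K-6$. The last identity in~\eqref{eq:uv} implies that
\begin{equation}\label{eq:mean}
u_k\sum_{j=0}^kv_j\le1\qquad(k\ge0).
\end{equation}
Using this with $k=K$, together with $v_j\ge q^{-j}$, we obtain
$$\sum_{j=7}^Kv_j\le\frac1{\gamma-\varepsilon}-\frac{1-q^{-7}}{\gamma}\le5\varepsilon+2^{-6}<\frac1{24}.$$
By Lemma~\ref{lem:tail}, the coefficients $\phi_{s,t}$ with $0<n-t<d$ therefore add up to at most $1/(6s)<\lambda_s/2$. For these $t$ we use $W_{n-t}\le\gamma$. For $n-t\ge d$, Lemma~\ref{lem:W} gives $W_{n-t}\le W_d\le u_d\le\gamma$. Finally, $\phi_{s,n}\le4v_K/n\le11\lambda_sv_d$. By Lemmas~\ref{lem:control} and~\ref{lem:zero},
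\begin{equation}\label{eq:tradeoff}
c_n\le11\lambda_sv_d+u_d\lambda_s+(\gamma-u_d)\frac{\lambda_s}{2}=\frac{\lambda_s}{2}\,(\gamma+u_d+22v_d).
\end{equation}

It remains to see that a large $v_d$ forces a small $u_d$. Let $h=\lceil\log_qn\rceil$, so $d=h+110$. Apply~\eqref{eq:mean} with $k=d$, using $v_j\ge q^{-j}$ for $j<h$ and $v_j\ge v_d$ for $h\le j\le d$:
$$u_d\left(\frac{1-1/n}{\gamma}+110v_d\right)\le1.$$
Since $\gamma u_d>1/5$, this gives $u_d+22v_d\le\gamma+1/n$. Substituting in~\eqref{eq:tradeoff} completes the proof.
\end{proof}

For the lower bound, we choose the splitting so that $1-R(z)$ vanishes exactly at the point where $(z-1)/z^n$ is largest. The sizes $|R_j|$ will be the digits of a greedy expansion of $1$ in a real base, in the sense of R\'enyi~\cite{Ren}.

\begin{proposition}\label{prop:lower}
For large $n$, there is a splitting with
$$c_n\ge\frac{\gamma}{en}\left(1+\frac{\log_qn-O(1)}{n}\right).$$
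\end{proposition}

\begin{proof}
Let $z_0=n/(n-1)$ and $\beta=q/z_0$, so $1<\beta<q$. Put $t_0=1$, and for $j\ge1$,
$$d_j=\lfloor\beta^jt_{j-1}\rfloor,\qquad t_j=t_{j-1}-d_j\beta^{-j}.$$
Then $0\le t_j\le\beta^{-j}$, and $0\le d_j\le d_1$, where $1\le d_1\le q-1$.

There is a splitting with $|R_j|=d_j$ for all $j$. Indeed, after choosing $R_1$ we have $|C_2|=(q-d_1)d_1\ge d_1$. For $j\ge3$, whatever the earlier choices,
$$|C_j|\ge|L_{j-1}||R_1|+|L_1||R_{j-1}|\ge|C_{j-1}|,$$
so there are always enough words. Setting $T(y)=\sum_{j\ge0}t_jy^j$ and using~\eqref{eq:WH}, we have
\begin{equation}\label{eq:T}
1-R(z_0y)=(1-y)T(y),\qquad 1-L(z_0y)=\frac{1-z_0y}{(1-y)T(y)}.
\end{equation}

Let $k=\lfloor\log_\beta(\gamma n)\rfloor$. The quantity
$$1-(q-1)\sum_{i=1}^j\beta^{-i}=\frac{\gamma n\beta^{-j}-1}{\gamma n-1}$$
is non-negative for $0\le j\le k$. Hence the first $k$ digits equal $q-1$, and this quantity is $t_j$ for $0\le j\le k$. Since $\sum_{j\ge0}\beta^{-j}=(n-1)/(\gamma n-1)$ and $k+1\ge\log_qn-1$, it follows that
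\begin{equation}\label{eq:T1}
1\le T(1)\le\frac{\gamma n(n-1)}{(\gamma n-1)^2}-\frac{k+1}{\gamma n-1}\le\frac1\gamma\left(1-\frac{\log_qn-O(1)}{n}\right).
\end{equation}

Next we check that for large $n$, the function $T$ is analytic and satisfies $|T(y)|\ge1/4$ on the disk $|y|\le6/5$. If $q\ge3$ and $n\ge30$, then $\beta\ge2.9$, so $|T(y)-1|\le1.2/1.7<3/4$. If $q=2$, then $t_j\to2^{-j}$ for each $j$ as $n\to\infty$. By dominated convergence, $T(y)$ tends uniformly on the disk to $1/(1-y/2)$, whose modulus is at least $5/8$.

The only singularity of the second function in~\eqref{eq:T} on this disk is therefore a simple pole at $y=1$. Integrating over $|y|=6/5$ gives
$$\ell_nz_0^n=\frac{z_0-1}{T(1)}+O\big((5/6)^n\big).$$
Thus $c_n\ge\ell_n=\lambda_n/T(1)+O((5/6)^n)$, and we conclude by~\eqref{eq:T1} and $\lambda_n>1/(en)$.
\end{proof}

\begin{theorem}\label{thm:asym}
As $n\to\infty$, uniformly in $q\ge2$,
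$$M(n,q)=\frac{(q-1)q^{n-1}}{en}\left(1+\frac{\log_qn+O(1)}{n}\right).$$
In particular, $M(n,2)\sim2^{n-1}/(en)$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:split} with Propositions~\ref{prop:upper} and~\ref{prop:lower}, noting that
$$\lambda_{n-K}<\frac1{e(n-K-1)}=\frac1{en}\left(1+\frac{\log_qn+O(1)}{n}\right).\qedhere$$
\end{proof}

\section{Large alphabets}\label{sec:large}

We now turn to Blackburn's conjecture, which is contained in Theorem~\ref{thm:exact}. Throughout this section, $n\ge4$ and
$$m=n-1,\qquad f(x)=x(1-x)^m,\qquad g(x)=x(1-x)^{m-1}.$$
The code $IJ^{n-1}$ with $|I|=a$ has size $q^nf(a/q)$. On $[0,1]$, the function $f$ increases up to $f(1/n)=\lambda_n$ and then decreases, while $g$ has its maximum at $1/m$.

By reversal, we can assume that $p=\ell_1\le1/2$. Moving all the words of $R_{n-1}$ to $L_{n-1}$ then increases $c_n$ by
\begin{equation}\label{eq:move}
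(1-2p)r_{n-1}\ge0.
\end{equation}
Until the end of Proposition~\ref{prop:p}, we fix a splitting with $p\le1/2$ and $R_{n-1}=\emptyset$. We write
$$c_n=(1-p)\ell_{n-1}+B,\qquad\text{where}\quad B=\sum_{i=2}^{n-2}\ell_ir_{n-i}.$$

Let $z=1/(1-x)$ be the positive zero of the factor $1-\sum_{j<n}r_jz^j$ of $\omega_n$. Then
\begin{equation}\label{eq:rest}
\sum_{j=2}^{n-1}r_jz^j=(p-x)z.
\end{equation}
Thus $0<x\le p$, and $x=p$ only if $R_2,\dots,R_{n-1}$ are empty. The equation $\omega_n(z)=0$ becomes
\begin{equation}\label{eq:cE}
c_n+E=f(x),\qquad\text{where}\quad E=\sum_{t>n}\phi_{n,t}z^{t-n}.
\end{equation}
Discarding $E$ gives Levenshtein's bound. The next lemma collects what we need to know about $E$.

\begin{lemma}\label{lem:E}
We have
\begin{enumerate}
\item[(i)] $(1-p)E\ge(p-x)(c_n-B)$;
\item[(ii)] $c_n\le G(x,p)$, where $G(x,y)=(1-y)g(x)+y(y-x)^2(1-x)^{n-3}$;
\item[(iii)] $B\le E/p+\sqrt{E/2}$.
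\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:rest}, the terms of $E$ containing $\ell_{n-1}$ add up to $\ell_{n-1}(p-x)$. This proves~(i).

For $2\le i<n$, equation~\eqref{eq:rec} gives $\ell_iz^i\le\sum_{j<i}(r_jz^j)(\ell_{i-j}z^{i-j})$. Since $\sum_{j<n}r_jz^j=1$, induction shows that $\ell_iz^i\le pz$. Together with~\eqref{eq:rest}, this yields $B\le p(p-x)(1-x)^{n-2}$. By~(i) and~\eqref{eq:cE},
$$(1-x)c_n\le(1-p)f(x)+(p-x)B,$$
and~(ii) follows.

In the proof of~(iii), all sums are over $n/2\le i\le n-2$. Since $r_1\ell_i\le c_{i+1}$, we can write $r_1\ell_i=\alpha_i+\alpha_i'$ with $0\le\alpha_i\le\ell_{i+1}$ and $0\le\alpha_i'\le r_{i+1}$. Then
$$\Big(\sum\alpha_i'\Big)^2\le r_1\Big(\sum\ell_i\Big)\Big(\sum r_{i+1}\Big)\le r_1E.$$
By Lemma~\ref{lem:zero}, $r_j\le u_1v_1=\ell_1r_1$ for $j\ge2$. Hence
$$\sum\ell_ir_{n-i}\le\frac1{r_1}\sum\ell_{i+1}r_{n-i}+\ell_1\sqrt{r_1E}.$$
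The same argument with $L$ and $R$ exchanged gives
$$\sum r_i\ell_{n-i}\le\frac1{\ell_1}\sum r_{i+1}\ell_{n-i}+r_1\sqrt{\ell_1E}.$$
The left hand sides add up to at least $B$. The sums on the right involve disjoint sets of terms of $\phi_{n,n+1}\le E$. Since $r_1\ge\ell_1=p$ and $\sqrt{\ell_1r_1}\,(\sqrt{\ell_1}+\sqrt{r_1})\le1/\sqrt2$, we obtain~(iii).
\end{proof}

The next two lemmas are calculus.

\begin{lemma}\label{lem:G}
For $0\le w\le y\le1/m$,
$$(1-y)(g(y)-g(w))\ge\frac m{2e}(y-w)^2.$$
Consequently $G(w,y)\le f(y)$, with equality only if $w=y$.
\end{lemma}

\begin{proof}
For $w\le t\le y$, we have $g'(t)=(1-mt)(1-t)^{m-2}\ge m(y-t)(1-y)^{m-2}$. Integrate, and use that $(1-y)^{m-1}>1/e$. The second statement follows because $f(y)=(1-y)g(y)$ and $m/(2e)>1/3\ge y$.
\end{proof}

For odd $n$, the alphabet size $q=m^2/2-1$ will need special care. The two multiples of $1/q$ on either side of $1/m$ are then
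$$p_-=\frac{m-2}{m^2-2}\qquad\text{and}\qquad p_+=\frac{m}{m^2-2}=\frac1m+\Delta,\qquad\text{where}\quad\Delta=\frac2{m(m^2-2)}.$$
For $m\ge6$, we have $p_+\le\frac{18}{17m}$.

\begin{lemma}\label{lem:f}
\begin{enumerate}
\item[(i)] If $\frac1{n+1}\le y\le\frac1m$, then $f(y)\ge f(1/m)$.
\item[(ii)] If $m\ge6$, then $f(p_-)>(1-\Delta)f(1/m)$.
\item[(iii)] If $m\ge4$ and $y=1/m$, or if $m\ge6$ and $y=p_-$, then
$$f(y)\ge\frac{0.316}{m}\qquad\text{and}\qquad\lambda_n-f(y)\le\frac{0.0512}{m^2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\log f(\frac1{n+t})$ with respect to $t$ is $-t/((n+t)(m+t))$. Integrating over $[-1,1]$,
$$\log\frac{f(1/(n+1))}{f(1/m)}=\int_0^1\frac{2(n+m)t^2\,dt}{(n^2-t^2)(m^2-t^2)}\ge\frac4{3mn^2}.$$
This is positive, which proves~(i) because $f$ is unimodal. For $m\ge6$ it exceeds $0.97/m^3$. Since $1/p_-=n+1+\frac2{m-2}$, integrating over $[1,1+\frac2{m-2}]$ gives, for $m\ge6$,
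$$\log\frac{f(1/(n+1))}{f(p_-)}\le\frac{2(m-1)}{(m-2)^2(m+1)(m+2)}=\frac2{m^3}\cdot\frac{m^2}{m^2-4}\cdot\frac{m^2-m}{m^2-m-2}<\frac{2.42}{m^3}.$$
Thus $\log(f(1/m)/f(p_-))<2/m^3<\Delta$, which implies~(ii).

For~(iii), integrate $f'(t)=(1-nt)(1-t)^{n-2}$ to get
$$\lambda_n-f(y)\le\frac{(1-ny)^2}{2n}\big(1-\min\{y,1/n\}\big)^{n-2}.$$
For $y=1/m$, this bound is $\frac{n\lambda_n}{2m}\cdot\frac1{m^2}$. The first factor decreases with $n$ and equals $0.0512$ for $n=5$. Also, $mf(1/m)=(1-1/m)^m\ge(3/4)^4>0.316$.

For $y=p_-$ and $m\ge6$, we have $1-ny=p_+$ and $(1-y)^{n-2}\le e^{-10/17}<0.56$, so the bound is less than $0.045/m^2$. Since $\lambda_n\ge f(1/m)$, it follows that $mf(p_-)\ge(5/6)^6-0.045/6>0.316$.
\end{proof}

We can now bound $c_n$ in terms of $p$ alone.

\begin{proposition}\label{prop:p}
\begin{enumerate}
\item[(i)] If $p\le1/m$, then $c_n\le f(p)$, with equality only if $R_2,\dots,R_{n-1}$ are empty.
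\item[(ii)] If $p>1/m$, then $c_n<f(1/m)$.
\item[(iii)] If $m\ge6$ and $p\ge p_+$, then $c_n<f(p_-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(i) follows from Lemmas~\ref{lem:E}(ii) and~\ref{lem:G}.

Suppose that~(ii) or~(iii) fails. We first show that $x$ is close to $p$. By~\eqref{eq:cE}, $E\le\lambda_n-c_n$. If $m\ge4$, then Lemma~\ref{lem:f}(iii) gives $c_n\ge0.316/m$ and $E\le0.0512/m^2$. Since $p>1/m$, Lemma~\ref{lem:E}(iii) gives $B\le0.2112/m$, and then Lemma~\ref{lem:E}(i) gives
$$p-x\le\frac{E}{c_n-B}<\frac1{2m}.$$
If $m=3$, then $B=\ell_2r_2\le1/64$, $c_n\ge8/81$ and $E\le27/256-8/81$, so in the same way $p-x<0.09$. In both cases $p-x<x$.

We claim that if $x\le1.1/m$, then $G(x,y)$ is strictly decreasing in $y$ on $[x,p]$. Indeed, for $\delta=y-x$ we have $0\le\delta<x$ and $5\delta+x<1$, so
$$\frac{\partial G}{\partial y}=(1-x)^{n-3}\big(\delta(3\delta+2x)-x(1-x)\big)\le(1-x)^{n-3}x\,(5\delta+x-1)<0.$$

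If~(ii) fails, then $f(x)\ge c_n\ge f(1/m)$, so $x\le1/m$. The claim and Lemma~\ref{lem:G} give the contradiction
$$c_n\le G(x,p)<G(x,1/m)\le f(1/m).$$

If~(iii) fails, let $w=\min\{x,p_+\}$. Then $c_n\le G(w,p_+)$. This follows from the claim when $x\le p_+$, and from $c_n\le f(x)<f(p_+)=G(p_+,p_+)$ otherwise. Moreover,
$$G(w,p_+)\le(1-p_+)g(1/m)+2p_+\Delta^2.$$
For $w\ge1/m$ this is immediate. For $w<1/m$ it follows from Lemma~\ref{lem:G} with $y=1/m$, using that $(p_+-w)^2\le2\Delta^2+2(1/m-w)^2$ and $(1-p_+)\frac{m}{2e}\ge2p_+$. Finally,
$$g(1/m)=\frac{m}{m-1}f(1/m)\qquad\text{and}\qquad2p_+\Delta=\frac4{(m^2-2)^2}\le\frac{f(1/m)}{m-1}.$$
Hence $c_n\le(1-\Delta)f(1/m)$, which is less than $f(p_-)$ by Lemma~\ref{lem:f}(ii), a contradiction.
\end{proof}

The following construction shows that the alphabet does need to be large. It improves on $IJ^{n-1}$ by placing a single word of length $2$ in $R$.

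\begin{proposition}\label{prop:sharp}
If $n\ge5$ and $q=(n-1)(\lfloor n/2\rfloor-1)-1$, then
$$M(n,q)>\max_{1\le b<q}b(q-b)^{n-1}.$$
\end{proposition}

\begin{proof}
Let $a=\lfloor n/2\rfloor-1$ and $k=q-a=a(n-2)-1$. Take a splitting with $|R_1|=k$, $|R_2|=1$, and $R_j=\emptyset$ for $j\ge3$. By~\eqref{eq:WH}, $\sum_j|L_j|y^j=(ay-y^2)/(1-ky-y^2)$, so
$$|C_n|=aF_{n-1}-F_{n-2},\qquad\text{where}\quad F_j=\sum_{0\le i\le j/2}\binom{j-i}{i}k^{j-2i}.$$
For $n=5$ we have $q=3$ and $|C_5|=29-12=17$, while the maximum in the statement is $16$.

For $n\ge6$ we have $a\ge2$ and $k>2(n-3)$. Therefore
\begin{align*}
aF_{n-1}&\ge ak^{n-1}+a(n-2)k^{n-3}=ak^{n-1}+k^{n-2}+k^{n-3},\\
F_{n-2}&\le k^{n-2}\sum_{i\ge0}\left(\frac{n-3}{k^2}\right)^i<k^{n-2}+k^{n-3},
\end{align*}
and so $|C_n|>ak^{n-1}$.

It remains to check that the maximum is attained at $b=a$. Since $a-1<q/n<a$, the only other candidate is $a-1$. The inequality $2a\le n-2$ gives $2k+1\ge m(2a-1)$. By the convexity of $\artanh$ on $[0,1)$,
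$$m\log\frac{k+1}{k}=2m\artanh\frac1{2k+1}\le2\artanh\frac1{2a-1}=\log\frac a{a-1},$$
that is, $(a-1)(k+1)^m\le ak^m$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $n\ge4$ and $q_0=(n-1)(\lfloor n/2\rfloor-1)$. Suppose that $q\ge q_0$, or that $|q-an|\le a$ for some positive integer $a$. Then
$$M(n,q)=\max_{1\le b<q}b(q-b)^{n-1},$$
and every code of this size equals $IJ^{n-1}$ or $J^{n-1}I$ for some partition $\Sigma=I\sqcup J$. For $n\ge5$, the formula fails when $q=q_0-1$.
\end{theorem}

\begin{proof}
The last statement is Proposition~\ref{prop:sharp}. Let $C$ be a code of size $M(n,q)$. By Lemma~\ref{lem:split}, after a possible reversal, $C=C_n$ for a splitting with $p=\ell_1\le1/2$. By optimality, $c_n\ge f(b/q)$ for all $1\le b<q$. By~\eqref{eq:move}, the upper bounds of Proposition~\ref{prop:p} apply to this splitting.

It is enough to prove that $p\le1/m$. In that case $c_n\le f(p)$, and equality must hold since $p$ is a multiple of $1/q$. As $p<1/2$, equation~\eqref{eq:move} forces $R_{n-1}=\emptyset$. Then Proposition~\ref{prop:p}(i) shows that $R_2,\dots,R_{n-1}$ are empty, so $C=L_1R_1^{n-1}$.

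If $|q-an|\le a$, then $\frac1{n+1}\le\frac aq\le\frac1m$. Thus $c_n\ge f(1/m)$ by Lemma~\ref{lem:f}(i), and $p\le1/m$ by Proposition~\ref{prop:p}(ii).

This covers the intervals $am\le q\le a(m+2)$. When $2a\ge m-1$, no integer lies strictly between such an interval and the next one. For even $n$, all $q\ge q_0$ are therefore covered. For odd $n$, the only value left is $q=m^2/2-1$. If $m\ge6$, then $c_n\ge f(p_-)$, so $p<p_+$ by Proposition~\ref{prop:p}(iii). Hence $p\le p_-<1/m$.

The remaining case is $n=5$ and $q=7$, where $|C|\ge6^4=1296$ and we must rule out $|L_1|\in\{2,3\}$. Let $a=|L_1|$, $b=|R_1|$ and $k=|R_2|$. Lemma~\ref{lem:control} with $s=3$ gives
$$|C_5|\le\big(b(ab-k)+ak\big)\max\{b^2+k,\ 2ab-k\}+bk(ab-k).$$
For $(a,b)=(2,5)$, this is $1250+25k-8k^2<1270$. For $(a,b)=(3,4)$, it is the larger of $768+80k-5k^2$ and $1152-24k-3k^2$, so it is at most $1152$.
\end{proof}

\section{Final remarks}\label{sec:final}

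Blackburn, Esfahani, Kreher and Stinson~\cite{BEKS} studied the weaker condition that no prefix of length at most $k$ of a codeword is a suffix of a codeword. Let $M_k(n,q)$ be the largest size of such a code. For $n\ge2k$ they proved that $M_k(n,q)\le q^n/(2k)$, and they gave binary constructions within a constant factor of this bound. The tools above determine the constant. In contrast with Theorem~\ref{thm:asym}, it does not depend on $q$.

\begin{proposition}
As $k\to\infty$, uniformly in $q\ge2$ and $n\ge2k$,
$$M_k(n,q)=\frac{q^n}{ek}\big(1+O(1/k)\big).$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}(i), no word of $L$ is a proper suffix of another, and no word of $R$ is a proper prefix of another. Words of $L^+$ and of $R^+$ therefore factor uniquely, so $|L^+\cap\Sigma^k|=q^kv_k$ and $|R^+\cap\Sigma^k|=q^ku_k$. By the same lemma, the code
$$(L^+\cap\Sigma^k)\,\Sigma^{n-2k}\,(R^+\cap\Sigma^k)$$
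satisfies the required condition. Its size is $q^nu_kv_k$.

Conversely, given a nonempty code satisfying the condition, let $P$ be the set of prefixes of length at most $k$ of its words, and put $L_j=C_j\cap P$. Apply the merging process from the proof of Lemma~\ref{lem:split} to the first $k$ letters of a codeword. The first factor lies in $P$, so all the factors lie in $L$. For the last $k$ letters, the last factor is not in $P$, so all the factors lie in $R$. Thus $M_k(n,q)/q^n$ is the maximum of $u_kv_k$ over all splittings, which is at most $\lambda_{k+1}<1/(ek)$ by Lemma~\ref{lem:zero}.

For the lower bound, use the splitting from Proposition~\ref{prop:lower} with $k$ in place of $n$. By~\eqref{eq:T} and the same contour integral,
$$u_k=\frac{(1-1/k)^k}{T(1)}+O\big((5/6)^k\big),\qquad v_k\ge1-R(1)=\frac{T(1-1/k)}{k}.$$
On $[0,1]$ we have $T\ge1$, and $T'$ is uniformly bounded. Hence $u_kv_k\ge(1-O(1/k))/(ek)$.
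\end{proof}

Several questions remain. We have not determined the bounded term in Theorem~\ref{thm:asym}, and we do not know whether it converges for fixed $q$. The exact value of $M(n,q)$ is still unknown in general for the pairs not covered by Theorem~\ref{thm:exact}, in particular for long binary codes. Finally, returning to the setting of~\cite{Eli}, one can ask for the largest set of permutations of length $n$ whose occurrences as consecutive patterns never share more than one position. Splittings can be defined there as well, but adjacent factors share an entry, so their densities no longer multiply as in~\eqref{eq:rec}.

\begin{thebibliography}{99}

\bibitem{Bla} S. R. Blackburn, Non-overlapping codes, {\it IEEE Trans. Inform. Theory} 61 (2015), 4890--4894.

\bibitem{BEKS} S. R. Blackburn, N. N. Esfahani, D. L. Kreher and D. R. Stinson, Constructions and bounds for codes with restricted overlaps, {\it IEEE Trans. Inform. Theory} 70 (2024), 2479--2490.

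\bibitem{CKPW} Y. M. Chee, H. M. Kiah, P. Purkayastha and C. Wang, Cross-bifix-free codes within a constant factor of optimality, {\it IEEE Trans. Inform. Theory} 59 (2013), 4668--4674.

\bibitem{Eli} S. Elizalde, The most and the least avoided consecutive patterns, {\it Proc. London Math. Soc.} 106 (2013), 957--979.

\bibitem{Fim} E. Fimmel, C. J. Michel, F. Pirot, J.-S. Sereni and L. Str\"ungmann, Comma-free codes over finite alphabets, preprint, 2019.

\bibitem{Gil} E. N. Gilbert, Synchronization of binary messages, {\it IRE Trans. Inform. Theory} 6 (1960), 470--477.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, {\it J. London Math. Soc.} 20 (1979), 567--576.

\bibitem{Lev64} V. I. Levenshtein, Decoding automata which are invariant with respect to the initial state (in Russian), {\it Problemy Kibernet.} 12 (1964), 125--136.

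\bibitem{Lev70} V. I. Levenshtein, Maximum number of words in codes without overlaps, {\it Problems Inform. Transmission} 6 (1970), 355--357.

\bibitem{LY} M. Levy and E. Yaakobi, Mutually uncorrelated codes for DNA storage, {\it IEEE Trans. Inform. Theory} 65 (2019), 3671--3691.

\bibitem{Ren} A. R\'enyi, Representations for real numbers and their ergodic properties, {\it Acta Math. Acad. Sci. Hungar.} 8 (1957), 477--493.

\bibitem{Sch} M. P. Sch\"utzenberger, On a factorisation of free monoids, {\it Proc. Amer. Math. Soc.} 16 (1965), 21--24.

\bibitem{Spi} F. Spitzer, A combinatorial lemma and its application to probability theory, {\it Trans. Amer. Math. Soc.} 82 (1956), 323--339.

\bibitem{SMM} L. Stanovnik, M. Mo\v skon and M. Mraz, In search of maximum non-overlapping codes, {\it Des. Codes Cryptogr.} 92 (2024), 1299--1326.

\end{thebibliography}

\end{document}
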